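\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\nn}{\langle n\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[Stability of current sheets]{Global existence, uniqueness and stability of current sheets for the compressible 3D magnetohydrodynamics equations without resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


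\begin{abstract}
We study the three dimensional viscous compressible magnetohydrodynamics (MHD) equations with zero resistivity in a slab with no-slip walls. We prove the nonlinear asymptotic stability of every bounded measurable planar equilibrium $(\bar\rho,\bar B)$ without vacuum for which some negative power of $|\bar B|$ is integrable. The equilibrium may be large, its field may rotate and vanish, and it may have infinitely many jumps. The perturbations are small, respect the frozen-in law, and are analytic in the two variables parallel to the walls; they may be discontinuous in the third. We obtain global weak solutions whose density and magnetic field jump across moving surfaces for all time. They are unique among weak solutions with Lipschitz velocity and depend continuously on the data.
\end{abstract}

\maketitle

\section{Introduction}

In a highly conducting plasma, regions carrying different magnetic fields are separated by thin layers of intense electric current, known as \emph{current sheets}. Resistivity can destroy such a layer through the tearing instability \cite{FKR}. Without resistivity the field is frozen into the fluid, and the energy principle \cite{BFKK} shows that a planar sheet has no exponentially growing linear mode. We ask whether it is stable for the nonlinear equations.

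We work in the slab $\Omega=(0,1)\times\R^2$ with the barotropic model
\begin{align}
\rho_t+\divv(\rho u)&=0,\label{M1}\\
(\rho u^i)_t+\divv(\rho u^iu)+\big(P(\rho)+\tfrac12|B|^2\big)_{x_i}-\divv(B^iB)&=\mu\Delta u^i+\lambda\divv u_{x_i},\label{M2}\\
B^i_t+\divv(B^iu-u^iB)&=0,\label{M3}\\
\divv B&=0,\label{M4}
\end{align}
and the conditions
\begin{equation}\label{M5}
u=0,\quad B^1=0\quad\text{on }\partial\Omega,\qquad(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0).
\end{equation}
Here $\rho$, $u$, $B$ are the density, velocity and magnetic field, $P$ is the pressure and $\mu,\lambda$ are viscosity constants. A \emph{planar equilibrium} is a state with $u=0$ and
\begin{equation}\label{equil}
\rho=\bar\rho(x_1),\qquad B=\bar B(x_1)=(0,\bar B^2,\bar B^3),\qquad P(\bar\rho)+\tfrac12|\bar B|^2=\bar q,
\end{equation}
where $\bar q$ is a constant. It is a weak solution however rough the profile may be. Examples are the tangential discontinuity between two constant fields, the rotating force-free field, and the Harris sheet \cite{Harris}, for which $\bar B=\tanh((x_1-\frac12)/\ell)\,e_3$.

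The results closest to ours fall into three groups.

\noindent{(a)} If a diffusion term $\nu\Delta B$, $\nu>0$, is added to \eqref{M3}, there are global small smooth solutions \cite{Kawashima} and large weak solutions \cite{HuWang}. Following Hoff \cite{Hoff95,Hoff06}, Suen and Hoff \cite{SuenHoff} constructed low-energy solutions with discontinuous density, and Suen \cite{Suen} studied their uniqueness. See \cite{PV} for recent progress on uniqueness when $B=0$. In \cite{SuenHoff,Suen} the diffusion makes $B$ H\"older continuous for $t>0$, so a jump in $B$ disappears at once. The present paper was prompted by the question of what becomes of the theory in \cite{Suen} when $\nu=0$.

\noindent{(b)} For $\nu=0$ most global results concern smooth perturbations of a \emph{uniform} field. We refer to \cite{LXZ,AZ} for incompressible fluids, to \cite{WuWu,Zhu} for compressible fluids in two dimensions, and to \cite{WuZhai,LLWX} for Diophantine and rational fields in three dimensions. Tan and Wang \cite{TanWang} treated a slab with a uniform field which is not parallel to the walls. A parallel field was treated in \cite{RXZ} for two dimensional incompressible flow.

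\noindent{(c)} Less is known away from uniform fields. Li and Sun \cite{LiSun} found large weak solutions for two dimensional flows with the field normal to the plane of motion, in which case there is no magnetic tension. Cai, Han and Zhao \cite{CHZ} proved the stability in Sobolev spaces of sheared fields for the incompressible system on $\mathbb T\times\R$.

To our knowledge, no published result gives global solutions of \eqref{M1}--\eqref{M4} near a current sheet for fully three dimensional perturbations. We provide such a result. Its main features are these.

\noindent{1.} The equilibrium is neither small nor regular. The constants involve no derivative of the profile, so the size of the allowed perturbations does not shrink with the thickness of the sheet.

\noindent{2.} The field may change direction and may vanish. In particular, resonant planes, on which $k\cdot\bar B(x_1)=0$ for a wave vector $k$, are allowed.

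\noindent{3.} The solutions keep their discontinuities, relax to the equilibrium at an algebraic rate, and are unique in a class that involves no analyticity.

\medskip

Let us describe the argument. For a displacement $\xi$, the linearised potential energy controls only
\[
\Lambda\xi=(\divv\xi,\ \bar B\cdot\nabla\xi).
\]
There is no spectral gap, and we can differentiate the equations neither in $x_1$ nor along $\bar B$. Three observations make up for this.

\noindent{1.} In Lagrangian coordinates the Jacobian contains quadratic terms that $\Lambda\xi$ does not control. We therefore follow only the magnetic surfaces and keep the tangential variables Eulerian, as with isopycnal coordinates for stratified fluids. The only remaining bad term is a tangential Jacobian, which we remove by a nonlocal change of unknown $\xi\mapsto\eta$. The \emph{nonlinear} potential energy then vanishes to second order in $\Lambda\eta$.

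\noindent{2.} These coordinates cost one tangential derivative. We pay for it with a radius of analyticity that depends on the solution, following Chemin's method \cite{Chemin,CGP}. We also estimate all the derivatives $t^j\partial_t^j\eta$ at once, as in the classical proofs of time analyticity for parabolic equations. A single energy inequality then yields the rate $t^{-1}$ for $\nabla u$. This is just short of integrable. The missing power comes from the fact that, on each plane, few wave vectors are nearly resonant.

\noindent{3.} The pointwise bound on the density comes from the \emph{effective viscous flux}, as in \cite{Hoff95,SuenHoff,Suen}. Here it is $F=(\mu+\lambda)\divv u-q$, where
\[
q=P(\rho)+\tfrac12|B|^2-\bar q
\]
includes the magnetic pressure. We recover $F$ from the force acting across the magnetic surfaces, which has one derivative in the normal direction.

\medskip

We turn to the precise statements. We assume that
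\begin{equation}\label{H1}
\mu>0,\quad\mu+\lambda>0,\qquad P\text{ is real analytic on }(0,\infty),\quad P'>0.
\end{equation}
The equilibrium \eqref{equil} is measurable and satisfies, for some $K\ge1$ and $\alpha\in(0,1]$,
\begin{equation}\label{H2}
K^{-1}\le\bar\rho\le K,\qquad|\bar B|\le K,\qquad\int_0^1|\bar B|^{-\alpha}dx_1\le K.
\end{equation}
We put $\gamma=\alpha/48$, $\nabla'=(0,\partial_2,\partial_3)$ and $\divv'V=\nabla'\cdot V$. Thus $\nabla'V$ is the matrix $\nabla V=(\partial_lV^i)_{i,l}$ with its first column replaced by zero. A hat denotes the Fourier transform in the last two variables, with frequency $k\in\{0\}\times\R^2$, and $\|\cdot\|_p$ is the norm of $L^p(0,1)$.

\begin{definition}
A weak solution on $[0,T)$ is a triple with $\rho>0$,
\[
\rho,\rho^{-1},B\in L^\infty((0,T)\times\Omega),\qquad u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),
\]
such that \eqref{M1}--\eqref{M3} and the initial conditions hold against test functions in $C_c^\infty([0,T)\times\Omega)$, and $\int_\Omega B\cdot\nabla\psi\,dx=0$ for all $\psi\in C_c^\infty(\R^3)$ and almost all $t$. It is global if this holds for every finite $T$.
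\end{definition}

\begin{definition}\label{displ}
Let $\xi:\Omega\to\R^3$ vanish on $\partial\Omega$, with $\nabla'\xi$ and $\partial_1\xi^1$ small in $L^\infty$. Set
\begin{gather*}
\Psi(z)=z+\xi^1(z)e_1,\qquad h=1+\partial_1\xi^1,\qquad d=\det(I-\nabla'\xi),\\
J=h/d,\qquad\tau=(I-\nabla'\xi)^{-1}\bar B(z_1).
\end{gather*}
The equilibrium displaced by $\xi$ is the pair $(\rho,B)$ given by
\begin{equation}\label{rep}
\rho\circ\Psi=\bar\rho(z_1)/J,\qquad B\circ\Psi=\tau/J.
\end{equation}
\end{definition}

The map $\Psi$ is a bi-Lipschitz bijection of $\Omega$. Formula \eqref{rep} expresses conservation of mass and of magnetic flux when the particle at $\Psi(z)-\xi(z)$ is moved to $\Psi(z)$. Given $b_0>0$, we measure the data by
\[
\mathcal C(\xi_0,U_0)=\int e^{8b_0|k|}\Big(\|\partial_1\hat\xi_0\|_2^2+\|\partial_1\hat\xi_0^1\|_\infty^2+\|\hat U_0\|_2^2\Big)dk .
\]

\begin{theorem}\label{exist}
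Assume \eqref{equil}--\eqref{H2} and fix $b_0>0$. There are $\varepsilon_0,C>0$, depending only on $\mu,\lambda,P,K,\alpha,b_0$, with the following property. Let $\xi_0\in H^1_0(\Omega)$ and $U_0\in L^2(\Omega)$ satisfy
\[
C_0:=\mathcal C(\xi_0,U_0)\le\varepsilon_0 .
\]
Let $(\rho_0,B_0)$ be the equilibrium displaced by $\xi_0$, and let $u_0\circ\Psi_0=U_0$. Then \eqref{M1}--\eqref{M5} has a global weak solution. At each time $(\rho,B)$ is the equilibrium displaced by $\xi(t)$, where $\xi\in C([0,\infty);H^1_0)$, and
\begin{gather}
\sup_{t\ge0}\|u\|_{L^2}^2+\int_0^\infty\Big(\|\nabla u\|_{L^2}^2+\min\{1,t\}^{3/4}\|\nabla u\|_{L^\infty}^2\Big)dt\le CC_0,\label{R1}\\
\|(\rho,B)\circ\Psi-(\bar\rho,\bar B)\|_{L^\infty}+\|\Psi-\mathrm{id}\|_{W^{1,\infty}}\le CC_0^{1/2}(1+t)^{-\gamma}\qquad(t\ge0),\label{R2}\\
t\|u\|_{H^1}+t^{1/2}\|(\rho,B)\circ\Psi-(\bar\rho,\bar B)\|_{L^2}\le CC_0^{1/2}\qquad(t\ge1).\label{R3}
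\end{gather}
The magnetic surfaces $\Psi(t,\{z_1=\mathrm{const}\})$ are graphs of real analytic functions.
\end{theorem}

\begin{remark}
The choice $\xi_0=0$ covers the data $(\bar\rho,u_0,\bar B)$ with any small $u_0$ that is tangentially analytic and square integrable in $x_1$. No symmetry or compatibility condition is needed. By \eqref{R2}, each jump of the profile that is large compared with $C_0^{1/2}$ persists along a moving magnetic surface. The Harris sheets with $0<\ell\le1$ satisfy the conditions on $\bar B$ in \eqref{H2} with $\alpha=\frac12$ and one value of $K$.
\end{remark}

\begin{theorem}\label{unique}
Let $(\rho,u,B)$ be the solution given by Theorem~\ref{exist}.

{\rm(i)} Every weak solution on $[0,T)$ with the same initial data and with velocity gradient in $L^1(0,T;L^\infty)$ coincides with $(\rho,u,B)$.

{\rm(ii)} If $(\rho_*,u_*,B_*)$ is the solution for other data with $\mathcal C(\xi_{*0},U_{*0})\le\varepsilon_0$, then
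\begin{multline*}
\sup_{t\ge0}\|\Psi-\Psi_*\|_{H^1}^2+\int_0^\infty\|(\rho,u,B)\circ\Psi-(\rho_*,u_*,B_*)\circ\Psi_*\|_{L^2}^2dt\\
\le C\,\mathcal C(\xi_0-\xi_{*0},U_0-U_{*0}).
\end{multline*}
\end{theorem}

\begin{remark}
Three restrictions should be kept in mind. The initial density and field are displacements of the equilibrium, so perturbations that change the magnetic topology are not treated. The walls enter through the Poincar\'e inequality, and the proof does not cover $\R^3$. Finally, we do not know whether tangential analyticity can be replaced by finite regularity.
\end{remark}

Section~\ref{apriori} reformulates the equations and proves the linear and nonlinear estimates. Theorem~\ref{exist} is proved in Section~\ref{secexist}, and Theorem~\ref{unique} in Section~\ref{secunique}.

\section{A priori estimates}\label{apriori}

From now on $c$, $C$ and the constants in $\lesssim$ and $\approx$ depend only on $\mu,\lambda,P,K,\alpha,b_0$. The goal of this section is Theorem~\ref{main}.

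\subsection{Reformulation}\label{reform}

By a \emph{monomial} of degree $i$ we mean an $i$-linear operator whose Fourier transform is
\[
\int_{k_1+\dots+k_i=k}\mathfrak c(z_1,k_1,\dots,k_i)\big[\hat\varphi_1(z_1,k_1),\dots,\hat\varphi_i(z_1,k_i)\big],
\]
with a bounded measurable symbol $\mathfrak c$. A \emph{series} is a sum of monomials whose symbols of degree $i$ have total size at most $C^i$. Bounded tangential Fourier multipliers are series. So are pointwise analytic functions whose Taylor coefficients obey such a bound uniformly in $z_1$. Series can be composed, and transposed in any linear argument. We write $O_i(a)[\varphi,\psi,\dots]$ for a series that is linear in each bracketed argument and has degree at least $i$ in $a$. It converges when $\int\|\hat a\|_\infty dk$ is small.

Let $\xi^\sharp$ be the $3\times3$ matrix whose lower right $2\times2$ block is the adjugate of that of $\nabla'\xi$, the other entries being zero. With $\Delta'=\partial_2^2+\partial_3^2$, define
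\[
\cB(\xi,\varphi)=\nabla'(\Delta')^{-1}\divv'(\xi^\sharp\varphi),\qquad\eta=\xi-\tfrac12\cB(\xi,\xi).
\]
For a time-dependent displacement, the velocity $U=u\circ\Psi$ is defined by $U=\xi_t+U\cdot\nabla'\xi$. We write $\dot V=V_t+U\cdot\nabla'V$.

\begin{lemma}\label{change}
The map $\xi\mapsto\eta$ has an inverse with $\xi=\eta+O_1(\nabla'\eta)[\eta]$ and $\nabla'\xi=O_1(\nabla'\eta)$. The operator
\[
\cR=(I-\nabla'\xi)^{-1}(I-\cB(\xi,\cdot))^{-1}=I+O_1(\nabla'\eta)[\,\cdot\,]
\]
has symbols independent of $z_1$, and
\begin{equation}\label{key}
\xi^1=\eta^1,\qquad U=\cR\eta_t,\qquad\tau-\bar B=\cR(\bar B\cdot\nabla\eta),\qquad J-1=d^{-1}\divv\eta.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\divv'(\xi^\sharp\varphi)=\partial_2\xi^2\partial_3\varphi^3+\partial_3\xi^3\partial_2\varphi^2-\partial_3\xi^2\partial_2\varphi^3-\partial_2\xi^3\partial_3\varphi^2 .
\]
Hence $\cB$ is symmetric, and $\partial\eta=(I-\cB(\xi,\cdot))\partial\xi$ whenever $\partial$ is $\partial_t$, $\partial_i$, $\bar B\cdot\nabla$ or a variation. Taking $\varphi=\xi$ gives $\divv\eta=h-d$. Since $\tau-\bar B=(I-\nabla'\xi)^{-1}(\bar B\cdot\nabla\xi)$, we obtain \eqref{key}.

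Next, $\nabla'\xi-\nabla'\eta$ is a quadratic monomial in $\nabla'\xi$. Iterating this relation expresses $\nabla'\xi$ as a series in $\nabla'\eta$, with at most $4^i$ terms of degree $i$. Then $\xi=(I-\frac12\cB(\xi,\cdot))^{-1}\eta$ and $\cR$ are given by Neumann series.
\end{proof}

Put $N=e_1-\nabla'\xi^1$. The Eulerian gradient and divergence become
\[
\nabla_\Psi V=h^{-1}\partial_1V\otimes N+\nabla'V,\qquad\divv_\Psi V=h^{-1}N\cdot\partial_1V+\divv'V,
\]
and $dx=h\,dz$. For a variation $\delta\eta=\varphi$, let $V=\cR\varphi$ and $\tilde\delta=\delta+V\cdot\nabla'$, so that $\tilde\delta\xi=V$. Then
\begin{equation}\label{kin}
\begin{gathered}
\tilde\delta d=-d\divv'V,\qquad\tilde\delta\tau=\tau\cdot\nabla'V,\qquad\tilde\delta h=N\cdot\partial_1V,\\
\tilde\delta J=J\divv_\Psi V,\qquad\tilde\delta U=\dot V.
\end{gathered}
\end{equation}
Indeed, applying $\nabla'$ to $\tilde\delta\xi=V$ gives $\tilde\delta(I-\nabla'\xi)=-(I-\nabla'\xi)\nabla'V$, and hence the first two formulas. Applying $\partial_1$ gives the third, and the fourth follows. The commutator of $\tilde\delta$ and $\partial_t+U\cdot\nabla'$, applied to $\xi$, gives $(I-\nabla'\xi)(\tilde\delta U-\dot V)=0$.

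With $\delta=\partial_t$, and by Piola's identity,
\begin{equation}\label{cons}
d_t+\divv'(dU)=0,\qquad\dot\tau=\tau\cdot\nabla'U,\qquad\divv'(d\tau)=0 .
\end{equation}
If $V=\psi\circ\Psi$, then $(\psi_t+u\cdot\nabla\psi)\circ\Psi=\dot V$ and $(B\cdot\nabla\psi)\circ\Psi=J^{-1}\tau\cdot\nabla'V$. Thus \eqref{cons} gives the weak forms of \eqref{M1}, \eqref{M3} and \eqref{M4}, including the boundary condition on $B$. The weak form of \eqref{M2} becomes
\begin{equation}\label{weak}
\iint\Big\{\bar\rho\,d\,U\cdot\dot V+d\,qJ\divv_\Psi V-d\Big(\frac\tau J-\bar B\Big)\cdot(\tau\cdot\nabla'V)-\cA\nabla U:\nabla V\Big\}dz\,dt=0.
\end{equation}
Here $q=q(J,\tau)=P(\bar\rho/J)+|\tau|^2/(2J^2)-\bar q$ and
\[
\cA\nabla U:\nabla V=h\big(\mu\nabla_\Psi U:\nabla_\Psi V+\lambda\divv_\Psi U\divv_\Psi V\big).
\]

Let $\theta=(J-1,\tau-\bar B)$ and
\[
W(\theta)=-\int_1^JP(\bar\rho/v)\,dv+\frac{|\tau|^2}{2J}+\bar q(J-1)-\bar B\cdot\tau+\frac{|\bar B|^2}2 .
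\]
Then $\nabla W=(-q,\tau/J-\bar B)$, and both $W$ and $\nabla W$ vanish at $\theta=0$. The Hessian $M(z_1)$ of $W$ at $0$ is uniformly positive definite, because
\[
M(\vartheta^0,\vartheta')\cdot(\vartheta^0,\vartheta')=\bar\rho P'(\bar\rho)|\vartheta^0|^2+|\vartheta'-\vartheta^0\bar B|^2,\qquad(\vartheta^0,\vartheta')\in\R\times\R^3.
\]
By \eqref{kin}, the first three terms of \eqref{weak} form the variation of $\iint d\,(\frac12\bar\rho|U|^2-W)$. This is Newcomb's action \cite{Newcomb} in our coordinates. Computing the same variation from \eqref{key}, we rewrite \eqref{weak} as
\begin{equation}\label{weak2}
\iint\Big\{m\cdot\varphi_t-\big(W_J,\cR^*(dW_\tau)\big)\cdot\Lambda\varphi+H:\nabla'\varphi-\cA\nabla U:\nabla(\cR\varphi)\Big\}dz\,dt=0.
\end{equation}
Here $m=\bar\rho\,\cR^*(dU)$, and $H$ is defined by transposition from
\begin{align*}
\int H:\nabla'\varphi=\int\Big\{&\delta d\,\big(\tfrac12\bar\rho|U|^2-W\big)+\bar\rho\,d\,U\cdot(\delta\cR)\eta_t\\
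&-d\,\nabla W\cdot\big(\delta(d^{-1})\divv\eta,\ (\delta\cR)(\bar B\cdot\nabla\eta)\big)\Big\}.
\end{align*}

The energy estimate will control $J-1$ only in $L^2(0,1)$. We therefore introduce an extra unknown $\pi$, which will be bounded and will turn out to equal $q$. Since $q_J(1,\bar B)\le-c$, the equation $q(\tilde J,\tau)=\pi$ defines $\tilde J$ near $1$ as an analytic function of $(\pi,\tau)$, uniformly in $z_1$. Put $\tilde h=d\tilde J$ and $\tilde\theta=(\tilde J-1,\tau-\bar B)$. By Taylor's formula,
\[
W=W_2(\theta)[\theta,\theta],\qquad\nabla W=W_1(\theta)\theta .
\]
\emph{In \eqref{weak2} we replace $W_i(\theta)$ by $W_i(\tilde\theta)$, and in $\cA$ we replace $h$ by $\tilde h$.} Then $q=-W_J$ is replaced by
\begin{equation}\label{qstar}
q^*=-(W_1(\tilde\theta)\theta)^0=\pi-W_1(\tilde\theta)^{00}(J-\tilde J).
\end{equation}
The coefficient of $-\partial_1\varphi$ in the modified equation is
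\[
\Phi=\cR^*(\cA\nabla U)e_1-q^*e_1 .
\]
The transpose of $\cB(\xi,\cdot)$ annihilates multiples of $e_1$, and $(I-\nabla'\xi)^Te_1=N$. Therefore
\begin{equation}\label{force}
(\cR^*)^{-1}\Phi=\tilde h^{-1}\big(\mu|N|^2I+\lambda N\otimes N\big)\partial_1U+\mu N\cdot\nabla'U+(\lambda\divv'U-q^*)N.
\end{equation}
The scalar product with $N$ gives the effective viscous flux:
\begin{equation}\label{flux}
\begin{aligned}
F&:=|N|^{-2}N\cdot\big((\cR^*)^{-1}\Phi-\mu N\cdot\nabla'U\big)+\mu\divv'U\\
&\phantom{:}=(\mu+\lambda)\big(\tilde h^{-1}N\cdot\partial_1U+\divv'U\big)-q^*.
\end{aligned}
\end{equation}
Using the first line as the definition of $F$, we require that
\begin{equation}\label{pi}
\dot\pi=q_J(\tilde J,\tau)\,\tilde J\,\frac{\pi+F}{\mu+\lambda}+q_\tau(\tilde J,\tau)\cdot(\tau\cdot\nabla'U).
\end{equation}

We now separate the linear parts. Let $\cA_0$ be the value of $\cA$ at equilibrium, and let
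\[
\cL=-\mu\Delta-\lambda\nabla\divv,\qquad\bar c=\frac{\bar\rho P'(\bar\rho)+|\bar B|^2}{\mu+\lambda}\approx1.
\]
The system for $Z=(\eta,\Phi,\pi)$ is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&m=\bar\rho\eta_t-\kappa,\qquad m_t+\cL\eta_t+\Lambda^*(M\Lambda\eta-f)=g,\qquad\eta|_{\partial\Omega}=0,\\
&\Phi=(\cA_0\nabla\eta_t-G)e_1+(M\Lambda\eta-f)^0e_1,\\
&\pi_t+\bar c\pi=-\bar c\,(\Phi^1+\mu\divv'\eta_t)+\bar B\cdot(\bar B\cdot\nabla\eta_t)+S,\\
&(\eta,m,\pi)|_{t=0}=(\eta_0,m_0,\pi_0),
\end{aligned}\right.
\end{equation}
where $\langle g,\varphi\rangle=\int(G:\nabla\varphi+H:\nabla'\varphi+L\cdot\varphi)$. Explicitly,
\begin{gather*}
\kappa=\bar\rho(\eta_t-\cR^*(dU)),\qquad f=M\Lambda\eta-(W_J,\cR^*(dW_\tau)),\\
G=\cA_0\nabla\eta_t-\cR^*\cA\nabla U,\qquad L=-\textstyle\sum_i(\partial_i\cR)^*(\cA\nabla U)e_i,
\end{gather*}
and $S$ is the nonlinear part of \eqref{pi}. Set
\[
a=(\nabla'\eta,\pi),\qquad w=(\eta_t,\Lambda\eta),\qquad y=(\pi,\Phi,\eta_t,\nabla'\eta_t).
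\]
Since $\partial_iU=\cR\partial_i\eta_t+O_0(\nabla'\eta)[\partial_i\nabla'\eta,\eta_t]$, the sources have the form
\begin{equation}\label{struct}
\begin{aligned}
\kappa,f&=O_1(a)[w],\qquad H=O_0(a)[w,w],\\
G&=O_1(a)[\nabla\eta_t]+O_0(a)[\nabla\nabla'\eta,\eta_t],\\
L&=O_0(a)[\nabla\nabla'\eta,\nabla\eta_t]+O_0(a)[\nabla\nabla'\eta,\nabla\nabla'\eta,\eta_t],\\
S&=O_1(a)[y]+O_0(a)[\nabla'a,\eta_t].
\end{aligned}
\end{equation}
We write $\cN(Z)=(\kappa,f,G,H,L,S)$.

\subsection{Norms and the main estimates}

Let $r\in(0,\frac14]$ be a small constant, to be fixed in Lemma~\ref{energy}. For a function $\varphi(t,z)$ and $n=(k,j)$, $j=0,1,\dots$, we let $\hat\varphi(t,\cdot,n)$ be the tangential Fourier transform of $(rt)^j\partial_t^j\varphi/j!$. When $k$ is fixed we denote it by $\varphi_j$. Products become convolutions in $n$, and
\begin{equation}\label{shift}
\partial_t\varphi_j=(\varphi_t)_j+\frac jt\varphi_j,\qquad\frac jt\varphi_j=r(\varphi_t)_{j-1}.
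\end{equation}
Terms with index $-1$ are zero. We write $\kk=1+|k|$, $\nn=1+|k|+j$ and $\int dn=\sum_j\int dk$.

Fix
\[
\beta_0(t)=c_0\,t^{-1/2}(1+t)^{-1/2-\gamma},
\]
with $c_0>0$ so small that $t\beta_0\le\frac14$ and $\int_0^\infty\beta_0\le\frac14b_0$. A measurable function $\beta$ is \emph{admissible} if
\[
\beta_0\le\beta\le1/t,\qquad\int_0^\infty\beta\,dt\le b_0 .
\]
It defines the radius $b(t)=2b_0-\int_0^t\beta\ge b_0$ and the weights
\[
\chi=1+\frac1t,\quad\omega=\beta\kk+\frac jt+\frac1{t(1+t)},\quad\sigma=\beta\kk+\frac{j+1}t,\quad\fp^2=\frac{\chi^{1/4}}{(1+\sigma)\nn}.
\]
Note that $1+\omega\approx1+\sigma$ always, and that $\omega\approx\sigma$ unless $j=0$ and $t\ge1$.

Given $s\in[0,8]$, put
\[
[\varphi]_p=e^{b(t)\kk}\nn^s\|\hat\varphi\|_p,\qquad|\varphi|_p=\Big\|e^{b(t)\kk}\nn^3\|\hat\varphi\|_p\Big\|_{L^{4/3}(dn)} .
\]
The first is a function of $(t,n)$. The second is a function of $t$, which we call the \emph{low norm}. With $E=[\nabla\eta]_2^2+\nn^{-1}[\pi]_\infty^2$, define
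\begin{align*}
\|Z\|_s^2={}&\int\sup_{t>0}E\,dn+\iint\Big\{\Big(\beta\kk+\frac jt\Big)E+\frac{[\pi]_\infty^2}{\nn}+\fp^2[\Phi]_\infty^2\Big\}dn\,dt\\
&+\iint\chi^{3/4}\Big([w]_2^2+\frac t{j+1}[\nabla\eta_t]_2^2\Big)dn\,dt,\\
\Theta_Z(t)={}&\chi^{3/4}\big(|w|_2^2+t|\nabla\eta_t|_2^2\big).
\end{align*}
We say that $Z$ is \emph{$X$-controlled} if $\|Z\|_8\le X$ and $\Theta_Z\le X^2\beta$.

For fixed $k$, the operators $\nabla$, $\Lambda$, $\cL$ act on functions of $z_1$, with $\nabla'$ replaced by $\mathrm ik$. For $\varphi\in H^1_0(0,1)$,
\begin{equation}\label{poinc}
\kk\|\varphi\|_2+\kk^{1/2}\|\varphi\|_\infty+\|\Lambda\varphi\|_2\lesssim\|\nabla\varphi\|_2\approx\langle\cL\varphi,\varphi\rangle^{1/2}.
\end{equation}
Let $\|\cdot\|_*$ be the norm dual to $(\omega\|\nabla\varphi\|_2^2+\|\Lambda\varphi\|_2^2)^{1/2}$, and define $[g]_*$ accordingly. The norm of the sources is
\begin{align*}
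\|\cN\|_s^2={}&\iint\Big\{\chi^{3/4}\big([\kappa]_2^2+[f]_2^2+[g]_*^2\big)+\fp^2[S]_\infty^2\Big\}dn\,dt\\
&+\iint\frac{\chi^{3/4}}\sigma\Big([G]_2^2+\kk[H]_1^2+\frac{[L]_1^2}{\kk}\Big)dn\,dt,
\end{align*}
and that of the data is
\[
I_0^2=\int e^{4b_0\kk}\kk^{16}\big(\|\nabla\hat\eta_0\|_2^2+\|\hat m_0\|_2^2+\|\hat\pi_0\|_\infty^2\big)dk.
\]

\begin{theorem}\label{main}
The following statements hold uniformly in admissible $\beta$.

{\rm(i)} For prescribed data and sources $\cN$, the linear system \eqref{sys} has a solution which depends linearly on them, does not depend on $\beta$, and satisfies
\[
\|Z\|_s\le C(I_0+\|\cN\|_s),\qquad0\le s\le8 .
\]

{\rm(ii)} If $X$ is small and $Z$, $Z_*$ are $X$-controlled, then
\[
\|\cN(Z)\|_8\le CX^2,\qquad\|\cN(Z)-\cN(Z_*)\|_0\le CX\|Z-Z_*\|_0 .
\]
\end{theorem}

\subsection{Linear estimates}

Part (i) of Theorem~\ref{main} follows from the next two lemmas.

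\begin{lemma}\label{energy}
The first line of \eqref{sys} has a solution for which the terms of $\|Z\|_s$ involving $\eta$ are bounded by $C(I_0+\|\cN\|_s)$.
\end{lemma}

\begin{proof}
Subtract $e^{-t}(\eta_0,m_0)$ from $(\eta,m)$. This adds
\[
e^{-t}(m_0+\bar\rho\eta_0),\qquad-e^{-t}M\Lambda\eta_0,\qquad e^{-t}(m_0+\cL\eta_0)
\]
to $\kappa$, $f$, $g$ respectively. We have $(rt)^je^{-t}/j!\le(2r)^je^{-t/2}$, and for $j\ge1$ the same holds with an extra factor $t$ on the right. Thus $e^{-t}\eta_0$ and the new sources have norms at most $CI_0$. We may therefore assume that the data vanish.

Fix $k$. We seek $\eta=\eta^\flat-\eta^\natural$ and $m=\cL\eta^\natural+\bar\rho v$, where $x=(\eta^\natural,v,\eta^\flat)$ solves
\begin{equation}\label{lift}
\begin{aligned}
\eta^\natural_t&=-\bar\rho^{-1}(\cL\eta^\natural+\kappa)+\cL^{-1}g,\\
\bar\rho v_t&=-\cL v-A(\eta^\flat-\eta^\natural)+\Lambda^*f,\\
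\eta^\flat_t&=v+\cL^{-1}g,
\end{aligned}
\end{equation}
with $A=\Lambda^*M\Lambda$, Dirichlet conditions and $x(0)=0$. Substitution shows that this gives the first line of \eqref{sys}.

Put $\zeta=\eta^\flat+\cL^{-1}(\bar\rho v)$, so that $\cL\zeta_t=g-A(\eta^\flat-\eta^\natural)+\Lambda^*f$. Define
\begin{align*}
\cE(x)&=K_1\langle\cL\eta^\natural,\eta^\natural\rangle+K_2\big(\langle\bar\rho v,v\rangle+\langle A\eta^\flat,\eta^\flat\rangle\big)+\langle\cL\zeta,\zeta\rangle,\\
\cD(x)&=\|\cL\eta^\natural\|_2^2+\|\nabla v\|_2^2+\|\Lambda\eta^\flat\|_2^2 .
\end{align*}
By \eqref{poinc},
\[
\cE\approx\|\nabla\eta^\natural\|_2^2+\|v\|_2^2+\|\nabla\eta^\flat\|_2^2,\qquad\|\Lambda\eta^\natural\|_2\lesssim\|\cL\eta^\natural\|_2,\qquad\|\Lambda(\zeta-\eta^\flat)\|_2\lesssim\|\nabla v\|_2.
\]
In the scalar product of $\cE$, system \eqref{lift} reads $(x_t,\tilde x)_{\cE}+\mathfrak a(x,\tilde x)=\mathfrak l(\tilde x)$, where
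\begin{align*}
\mathfrak a(x,\tilde x)={}&K_1\langle\bar\rho^{-1}\cL\eta^\natural,\cL\tilde\eta^\natural\rangle+K_2\big(\langle\cL v,\tilde v\rangle-\langle Av,\tilde\eta^\flat\rangle\big)+\langle A(\eta^\flat-\eta^\natural),K_2\tilde v+\tilde\zeta\rangle,\\
\mathfrak l(\tilde x)={}&-K_1\langle\bar\rho^{-1}\kappa,\cL\tilde\eta^\natural\rangle+\langle f,\Lambda(K_2\tilde v+\tilde\zeta)\rangle+\langle g,K_1\tilde\eta^\natural+K_2\cL^{-1}A\tilde\eta^\flat+\tilde\zeta\rangle.
\end{align*}
The terms $K_2\langle A\eta^\flat,v\rangle$ and $-K_2\langle Av,\eta^\flat\rangle$ cancel in the real part of $\mathfrak a(x,x)$. Choosing first $K_2$ and then $K_1$ large, we obtain
\[
\operatorname{Re}\mathfrak a(x,x)\ge c\,\cD(x),\qquad|\mathfrak a(x,\tilde x)|\le C\cD(x)^{1/2}\cD(\tilde x)^{1/2},
\]
uniformly in $k$. The function $\varphi$ paired with $g$ in $\mathfrak l$ satisfies $\|\nabla\varphi\|_2^2\lesssim\cE(\tilde x)$ and $\|\Lambda\varphi\|_2^2\lesssim\cD(\tilde x)$. Hence
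\[
|\mathfrak l_j(\tilde x)|\lesssim\fs_j\big(\omega_j\cE(\tilde x)+\cD(\tilde x)\big)^{1/2},\qquad\fs_j=\|\kappa_j\|_2+\|f_j\|_2+\|g_j\|_*,
\]
where $\omega_j$ is the value of $\omega$ at $(k,j)$.

For almost every $k$, the functions $t^{-3/8}(\|\kappa_j\|_2+\|f_j\|_2)$ and $t^{1/8}\|g_j\|_{H^{-1}}$ are square integrable on bounded time intervals. The Galerkin method gives a unique solution with $\cE$ continuous and $\cD$ locally integrable. The dilate $x(\vartheta t)$ solves a problem of the same type which depends smoothly on $\vartheta$ near $1$. Differentiating in $\vartheta$ shows that every $x_j$ is in the same class. Writing $\cE_j=\cE(x_j)$ and $\cD_j=\cD(x_j)$, it also gives, as $t\to0$,
\begin{equation}\label{zero}
\cE_j(t)\le C_j\sum_{i\le j}\Big\{\Big(\int_0^t\|g_i\|_{H^{-1}}\Big)^2+\int_0^t\big(\|\kappa_i\|_2^2+\|f_i\|_2^2\big)\Big\}=o(t^{3/4}).
\end{equation}

By \eqref{shift},
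\[
\tfrac12\partial_t\cE_j+\frac jt\cE_j=\operatorname{Re}\big((x_t)_j+2r(x_t)_{j-1},\,x_j\big)_{\cE}.
\]
We insert the equation at the levels $j$ and $j-1$ and use $\omega_{j-1}\le\omega_j$. This gives
\begin{equation}\label{basic}
\tfrac12\partial_t\cE_j+\frac jt\cE_j+c\cD_j\le Cr\cD_{j-1}^{1/2}\cD_j^{1/2}+C(\fs_j+\fs_{j-1})(\omega_j\cE_j+\cD_j)^{1/2}.
\end{equation}
Multiply by $\mathsf w_j=e^{2b(t)\kk}\nn^{2s}\chi^{3/4}$. This weight satisfies
\[
-\frac{\partial_t\mathsf w_j}{\mathsf w_j}=2\beta\kk+\frac3{4t(1+t)},\qquad\mathsf w_j\le2^{16}\mathsf w_{j-1}.
\]
Integrate from a positive time and sum over $j\le j_*$. For $r$ small, the first term on the right of \eqref{basic} is absorbed; this fixes $r$. The second term is handled by Young's inequality. Let the initial time tend to zero, using \eqref{zero}, and then let $j_*\to\infty$. We obtain
\begin{equation}\label{summed}
\sum_j\Big\{\sup_t\mathsf w_j\cE_j+\int_0^\infty\mathsf w_j(\omega_j\cE_j+\cD_j)dt\Big\}\lesssim\sum_j\int_0^\infty\mathsf w_j\fs_j^2\,dt.
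\end{equation}
Finally, $\|\nabla\eta_j\|_2^2\lesssim\cE_j$ and $\|w_j\|_2^2\lesssim\cD_j+\|\kappa_j\|_2^2$, while \eqref{shift} gives
\[
\frac t{j+1}\|(\nabla\eta_t)_j\|_2^2=\frac{j+1}{r^2t}\|\nabla\eta_{j+1}\|_2^2 .
\]
Integration of \eqref{summed} in $k$ finishes the proof.
\end{proof}

\begin{lemma}\label{fluxlemma}
The terms of $\|Z\|_s$ involving $\Phi$ and $\pi$ are bounded by $C(I_0+\|\cN\|_s)$.
\end{lemma}

\begin{proof}
The momentum equation in \eqref{sys} gives, pointwise in $z_1$,
\[
|\partial_1\Phi_j|\lesssim|(m_t)_j|+|k|(Q_j+|H_j|)+|L_j|,\qquad|\Phi_j|\lesssim Q_j,
\]
where $Q_j=|(\nabla\eta_t)_j|+|G_j|+|\Lambda\eta_j|+|f_j|$. Compare $\Phi_j$ with its mean over an interval of length $1/\ell$, where $\ell=\nn\chi^{1/2}\ge\kk$. We get
\[
\|\Phi_j\|_\infty^2\lesssim\ell\|Q_j\|_2^2+\ell^{-1}\|(m_t)_j\|_2^2+\kk^2\|H_j\|_1^2+\|L_j\|_1^2 .
\]
Now $\fp^2=\chi^{3/4}/((1+\sigma)\ell)$. Also $(m_t)_j=\frac{j+1}{rt}m_{j+1}$, and $(j+1)^2t^{-2}\le\sigma\ell^2$. Hence
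\[
\fp^2\|\Phi_j\|_\infty^2\lesssim\chi^{3/4}\Big(\|m_{j+1}\|_2^2+\frac{\|Q_j\|_2^2+\kk\|H_j\|_1^2+\kk^{-1}\|L_j\|_1^2}{1+\sigma}\Big).
\]
The bound for $\Phi$ follows from Lemma~\ref{energy}.

By \eqref{poinc},
\begin{equation}\label{ypart}
\fp^2\kk^2[\eta_t]_\infty^2\lesssim\chi^{3/4}\sigma^{-1}[\nabla\eta_t]_2^2 .
\end{equation}
So the whole right side $\tilde S$ of the equation for $\pi$ obeys the same bound as $\Phi$. As before, we subtract $e^{-t}\pi_0$ and assume $\pi_0=0$. Solving the differential equation for each $z_1$ and using \eqref{shift}, we find
\[
\partial_t\|\pi_j\|_\infty\le\Big(\frac jt-c\Big)\|\pi_j\|_\infty+\|\tilde S_j\|_\infty,\qquad\frac jt\|\pi_j\|_\infty\le Cr\big(\|\pi_{j-1}\|_\infty+\|\tilde S_{j-1}\|_\infty\big).
\]
Thus \eqref{basic} holds with $\cE_j=\cD_j=\|\pi_j\|_\infty^2$ and $\fs_j=(1+\omega_j)^{-1/2}\|\tilde S_j\|_\infty$. Its constants do not depend on $r$, so we may assume that $r$ was chosen small enough here too. Moreover $\cE_j=o(t^{1/4})$, because $t^{3/8}\|\tilde S_i\|_\infty$ is square integrable near $0$. We obtain \eqref{summed} with the weight $\mathsf w_j=e^{2b(t)\kk}\nn^{2s-1}\chi^{1/4}$, which is the bound for $\pi$.
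\end{proof}

\subsection{Auxiliary bounds}

The next lemma is the only place where the integrability of $|\bar B|^{-\alpha}$ is used.

\begin{lemma}\label{gain}
For $t\ge1$ there is a function $\varsigma(t,k)\ge0$ such that $\|\varsigma\|_{L^8(D)}\lesssim t^{-\gamma}$ for every unit disc $D$, and
\begin{equation}\label{g1}
\|\varphi\|_\infty\lesssim\varsigma\|\nabla\varphi\|_2+t^{1/4}\kk^{-1}\|\Lambda\varphi\|_2,\qquad\varphi\in H^1_0(0,1).
\end{equation}
Moreover, for nonnegative functions $A_1,A_2$ of $k$,
\begin{equation}\label{g2}
\|(\varsigma A_1)*A_2\|_{L^2}+\|\varsigma(A_1*A_2)\|_{L^2}\lesssim t^{-\gamma}\|A_1\|_{L^2}\|\kk^2A_2\|_{L^{4/3}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon=t^{-1/6}$, and let $\mathfrak m(k)$ be the measure of $\{z_1:|k\cdot\bar B(z_1)|<\epsilon\}$. By Fubini's theorem and \eqref{H2},
\[
\int_D\mathfrak m\,dk\lesssim\int_0^1\min\{1,\epsilon/|\bar B|\}dz_1\le K\epsilon^\alpha .
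\]
So $\varsigma=(\mathfrak m+\epsilon)^{1/8}$ has the stated norm.

Splitting $(0,1)$ into the above set and its complement gives
\[
\|\varphi\|_2\lesssim\mathfrak m^{1/2}\|\nabla\varphi\|_2+\epsilon^{-1}\|\Lambda\varphi\|_2.
\]
Take the geometric mean of this and $\|\varphi\|_2\lesssim\kk^{-1}\|\nabla\varphi\|_2$. Then
\begin{align*}
\|\varphi\|_\infty^2\le2\|\varphi\|_2\|\nabla\varphi\|_2&\lesssim\mathfrak m^{1/4}\|\nabla\varphi\|_2^2+(\epsilon\kk)^{-1/2}\|\Lambda\varphi\|_2^{1/2}\|\nabla\varphi\|_2^{3/2}\\
&\lesssim\varsigma^2\|\nabla\varphi\|_2^2+\epsilon^{-11/4}\kk^{-2}\|\Lambda\varphi\|_2^2 .
\end{align*}
Since $\epsilon^{-11/4}\le t^{1/2}$, this proves \eqref{g1}.

By the Cauchy--Schwarz inequality, the square of each norm on the left of \eqref{g2} is at most
\[
\|A_1\|_{L^2}^2\|A_2\|_{L^1}\sup_{k,\pm}\int\varsigma^2(k\pm k')A_2(k')dk'.
\]
H\"older's inequality gives \eqref{g2}, because $\|\varsigma^2(k\pm\cdot)\langle\cdot\rangle^{-2}\|_{L^4}\lesssim t^{-2\gamma}$.
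\end{proof}

\begin{lemma}\label{low}
For every $Z$,
\begin{equation}\label{l0}
\int_0^\infty\Theta_Z\,dt+\sup_tt\,\Theta_Z\lesssim\|Z\|_7^2 .
\end{equation}
If $Z$ is $X$-controlled, then also
\begin{gather}
|\nabla\nabla'\eta|_2+|\nabla'a|_\infty+(1+t)^\gamma|a|_\infty\lesssim X,\label{l1}\\
\chi^{3/4}|\eta_t|_\infty^2\lesssim X^2\beta^2,\qquad\int_0^\infty\chi^{-3/4}|y|_\infty^2dt\lesssim X^2.\label{l2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nn^{-1}\in L^4(dn)$, the low norm $|\varphi|_p$ is bounded by the $L^2(dn)$ norm of $[\varphi]_p$ with $s=4$. If a factor $\varsigma$ is inserted in the low norm we gain $t^{-\gamma}$, because $\|\varsigma\nn^{-1}\|_{L^4(dn)}\lesssim t^{-\gamma}$.

By \eqref{shift}, $t\partial_t\varphi_j=j\varphi_j+(j+1)r^{-1}\varphi_{j+1}$. Hence
\[
\|\varphi_j(t)\|_p^2\lesssim\frac{(j+1)^2}t\int_{t/2}^t\big(\|\varphi_j\|_p^2+\|\varphi_{j+1}\|_p^2\big)dt'.
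\]
As $b$ is decreasing, an integral bound in time thus yields a pointwise bound with a factor $1/t$, at the cost of one unit of $s$. This proves \eqref{l0}.

It also shows that, for $t\ge1$ and $s=5$, the $L^2(dn)$ norms of
\begin{equation}\label{rates}
[\nabla\eta]_2,\qquad t^{1/2}\big([\Lambda\eta]_2+[\pi]_\infty\big),\qquad t[\nabla\eta_t]_2,\qquad t^{3/2}[\Lambda\eta_t]_2
\end{equation}
are at most $CX$; for the last one we use \eqref{shift} once more. Applying \eqref{g1} to $\eta$ and $\eta_t$, we get
\[
|a|_\infty\lesssim Xt^{-\gamma},\qquad|\eta_t|_\infty\lesssim Xt^{-1-\gamma}\lesssim X\beta\qquad(t\ge1).
\]
The rest of \eqref{l1} follows from \eqref{poinc} and the bound on $\int\sup_tE\,dn$. For $t\le1$,
\[
\chi^{3/4}|\eta_t|_\infty^2\lesssim\chi^{3/4}|\eta_t|_2|\nabla\eta_t|_2\le t^{-1/2}\Theta_Z\lesssim X^2\beta^2 .
\]
The last bound in \eqref{l2} follows from \eqref{ypart} and $\fp^2\gtrsim\chi^{-3/4}\nn^{-2}$.
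\end{proof}

\subsection{Nonlinear estimates and proof of Theorem~\ref{main}}

It remains to prove part (ii). Suppose that a weight $\mathsf p$ satisfies $\mathsf p(n+n')\lesssim\langle n'\rangle^2\mathsf p(n)$. All weights used below do so, uniformly in $t$ and $\beta$. The low norm controls the $L^1(dn)$ norm with weight $\nn^2e^{b\kk}$, and it is submultiplicative up to a constant. By Young's inequality, a monomial $T$ of a series therefore satisfies, for $s=0$,
\begin{equation}\label{prod}
\big\|\mathsf p\,[T(\varphi,\varphi_1,\dots,\varphi_i)]_p\big\|_{L^2(dn)}\le C^{i+1}\big\|\mathsf p\,[\varphi]_{p_0}\big\|_{L^2(dn)}\prod_{l=1}^i|\varphi_l|_{p_l},
\end{equation}
where $1/p=\sum_{l=0}^i1/p_l$. We call $\varphi$ the \emph{leading} factor. We always measure $w$, $\nabla\eta_t$ and $\nabla\nabla'\eta$ in $L^2(0,1)$, and the other factors in \eqref{struct} in $L^\infty(0,1)$.

For the first estimate of (ii), we move $\nn^8$ onto the factor with the largest frequency and let that factor lead. For the second, we telescope each monomial and let the factor from $Z-Z_*$ lead. Both operations cost a polynomial in the degree, which is harmless since $|a|_\infty\lesssim X$ is small. So it suffices to treat every choice of leading factor in \eqref{struct}.

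Let $Y$ be $\|Z\|_8$ or $\|Z-Z_*\|_0$, according to the case. By \eqref{poinc}, \eqref{ypart} and $\beta\nn\le\beta\kk+j/t$, the leading factors satisfy
\begin{gather}
\iint\chi^{3/4}\Big([w]_2^2+\frac t{j+1}[\nabla\eta_t]_2^2\Big)\lesssim Y^2,\label{A}\\
\iint\beta\big(\kk[\nabla\eta]_2^2+[a]_\infty^2\big)\lesssim Y^2,\label{B}\\
\iint\Big(\fp^2[y]_\infty^2+\frac{[\pi]_\infty^2}{\nn}\Big)+\sup_t\int\frac{[a]_\infty^2}{\nn}dn\lesssim Y^2.\label{C}
\end{gather}
We show that each contribution to the squared source norm is at most $CX^2Y^2$.

\smallskip\noindent\emph{Step 1: $\kappa$ and $f$.} If $w$ leads, use $|a|_\infty\lesssim X$ and \eqref{A}. If $a$ leads, use $\chi^{3/4}|w|_2^2\le X^2\beta$ and \eqref{B}.

\smallskip\noindent\emph{Step 2: $H$.} Since $\kk/\sigma\le1/\beta$, it suffices to estimate $\iint\chi^{3/4}\beta^{-1}[H]_1^2$. At least one factor $w$ does not lead, and $\beta^{-1}|w|_2^2\le X^2$. The remaining factors are treated as in Step 1.

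\smallskip\noindent\emph{Step 3: $G$ and $L$, with weights $\chi^{3/4}/\sigma$ and $\chi^{3/4}/(\kk\sigma)$.} Each monomial has exactly one factor $\eta_t$ or $\nabla\eta_t$. If that factor leads, use \eqref{poinc}, \eqref{l1}, $\sigma^{-1}\le t/(j+1)$ and \eqref{A}.

If $a$ leads, or if $\nabla\nabla'\eta$ leads in $L$, use \eqref{B} together with
\[
\chi^{3/4}\sigma^{-1}\big(|\eta_t|_\infty^2+|\nabla\eta_t|_2^2\big)\lesssim\chi^{3/4}t|\nabla\eta_t|_2^2\le X^2\beta .
\]
If $\nabla\nabla'\eta$ leads in $G$, use $\sigma\ge\beta\kk$ and \eqref{l2}:
\begin{equation}\label{transport}
\frac{\chi^{3/4}}{\beta\kk}|\eta_t|_\infty^2\,\kk^2[\nabla\eta]_2^2\lesssim X^2\beta\kk[\nabla\eta]_2^2 .
\end{equation}
Again \eqref{B} applies.

\smallskip\noindent\emph{Step 4: $S$.} If the factor $y$ or $\eta_t$ leads, use \eqref{l1} and \eqref{C}. If $a$ leads, use $\fp^2\le\chi^{-3/4}\nn^{-1}$, the second bound in \eqref{l2} and the supremum in \eqref{C}. If $\nabla'a$ leads, use $\fp^2\kk^2|\eta_t|_\infty^2\lesssim X^2\beta$ and \eqref{B}.

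\smallskip\noindent\emph{Step 5: $[g]_*$.} By \eqref{poinc},
\[
[g]_*^2\lesssim\omega^{-1}\big([G]_2^2+\kk[H]_1^2+\kk^{-1}[L]_1^2\big).
\]
Steps 2 and 3 therefore cover the region where $\omega\approx\sigma$. There remains the region $j=0$, $t\ge1$. There all factors have $j=0$, and $\omega\ge\beta\kk\gtrsim t^{-1-\gamma}\kk$. Applying \eqref{g1} to the test function paired with $L$, we get
\[
[g]_*^2\lesssim\frac{[G]_2^2}{\beta\kk}+\frac{[H]_1^2}\beta+\frac{t^{1+\gamma}\varsigma^2+t^{1/2}}{\kk}[L]_1^2 .
\]
The term with $H$ was bounded in Step 2. By \eqref{g2}, the factor $\varsigma^2$ may be replaced by $t^{-2\gamma}$ when we apply \eqref{prod} with $\mathsf p=\kk^{-1/2}$. The weight of $L$ is then at most $Ct/\kk$, and this is all that Step 3 used when $j=0$.

For $G$ there are five choices of leading factor. Note that $|\eta_t|_\infty+|\nabla\eta_t|_2\lesssim X/t$, by \eqref{l0}.
\begin{itemize}
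\item If $\nabla\nabla'\eta$ leads, \eqref{transport} applies unchanged.
\item If $\nabla\eta_t$ leads, there is another factor $a$. We have $t^{1+\gamma}|a|_\infty^2\lesssim X^2t$, and \eqref{A} applies.
\item If $\pi$ leads, the integrand is at most $CX^2t^{\gamma-1}\kk^{-1}[\pi]_\infty^2$, and \eqref{C} applies.
\item If $\nabla'\eta$ leads, then \eqref{g1} and \eqref{g2} give the integrand
\[
CX^2t^{\gamma-1}\big(t^{-2\gamma}\kk[\nabla\eta]_2^2+t^{1/2}[\Lambda\eta]_2^2\big).
\]
It is controlled by \eqref{A} and \eqref{B}, since $t^{-1-\gamma}\lesssim\beta$.
\item If $\eta_t$ leads, then \eqref{g1} and \eqref{g2} give the integrand
\[
CX^2t^{1+\gamma}\big(t^{-2\gamma}[\nabla\eta_t]_2^2+t^{1/2}[\Lambda\eta_t]_2^2\big).
\]
It is controlled by \eqref{A}, since $(\Lambda\eta_t)_0=(rt)^{-1}\Lambda\eta_1$ by \eqref{shift}.
\end{itemize}
This proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{exist}}\label{secexist}

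From $(\xi_0,U_0)$ we define
\[
\eta_0=\xi_0-\tfrac12\cB(\xi_0,\xi_0),\qquad m_0=\bar\rho\,\cR_0^*(d_0U_0),\qquad\pi_0=q(J_0,\tau_0).
\]
Here $\pi_0=O_1(\nabla'\xi_0,\partial_1\xi_0^1)$. The radius in $\mathcal C$ is twice the radius in $I_0$, so \eqref{poinc} and \eqref{prod} give $I_0\lesssim C_0^{1/2}$. In the same way, $(\eta_0,m_0,\pi_0)$ is a Lipschitz function of small $(\xi_0,U_0)$ in these norms. Let $X=C_1C_0^{1/2}$, where $C_1$ is a large constant. We may assume $X>0$.

The radius has to be constructed together with the solution. We therefore write $\|\cdot\|_{s,\beta}$ when needed. If $\beta\le\tilde\beta$ are admissible, with radii $b\ge\tilde b$, then
\[
\int_0^\infty(\tilde\beta-\beta)\kk e^{-2(b-\tilde b)\kk}dt\le\tfrac12 .
\]
Since the supremum in time is taken inside $\int dn$, it follows that
\begin{equation}\label{mono}
\|Z\|_{s,\tilde\beta}\le2\|Z\|_{s,\beta}.
\end{equation}
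Also $\Theta_Z$ does not increase when $\beta$ increases.

\begin{lemma}\label{iter}
If $\varepsilon_0$ is small, there are an admissible $\beta$ with $t\beta\le\frac12$ and $\int\beta\le\frac12b_0$, and a $CX$-controlled solution $Z$ of \eqref{sys} with sources $\cN(Z)$.
\end{lemma}

\begin{proof}
Let $Z^0=0$, and let $Z^{i+1}$ be the solution of Theorem~\ref{main}(i) with sources $\cN(Z^i)$. Put $Y^i=Z^i-Z^{i-1}$. We construct $\beta_0\le\beta_1\le\cdots$ such that
\begin{equation}\label{ind}
\|Z^i\|_{8,\beta_{i-1}}\le\tfrac12X,\qquad\|Y^i\|_{0,\beta_{i-1}}\le2^{-8(i-1)}X .
\end{equation}
For $i=1$ this holds if $C_1$ is large.

Assume \eqref{ind} up to $i$. By \eqref{mono}, $\|Y^i\|_{8,\beta_{i-1}}\le2X$. H\"older's inequality then gives $\|Y^i\|_{7,\beta_{i-1}}\lesssim2^{-i}X$. Let $\Theta^i$ be $\Theta_{Y^i}$ computed with $\beta_{i-1}$, and set
\[
\beta_i=\beta_{i-1}+c_12^iX^{-2}\Theta^i .
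\]
By \eqref{l0}, both $\int(\beta_i-\beta_{i-1})$ and $\sup_tt(\beta_i-\beta_{i-1})$ are at most $Cc_12^{-i}$. We fix $c_1\le1$ so small that $t\beta_i\le\frac12$ and $\int\beta_i\le\frac12b_0$ at every stage.

Since $\Theta^{1/2}$ is a seminorm, we have for $l\le i$, with the radius given by $\beta_i$,
\[
\Theta_{Z^l}\le\sum_{l'\le i}2^{l'}\Theta^{l'}\le c_1^{-1}X^2\beta_i .
\]
So $Z^i$ and $Z^{i-1}$ are $c_1^{-1/2}X$-controlled for $\beta_i$. Theorem~\ref{main} and \eqref{mono} give
\[
\|Z^{i+1}\|_{8,\beta_i}\le CI_0+CX^2,\qquad\|Y^{i+1}\|_{0,\beta_i}\le CX\|Y^i\|_{0,\beta_{i-1}}.
\]
This is \eqref{ind} for $i+1$, if $C_1$ is large and then $\varepsilon_0$ is small.

Let $\beta=\lim\beta_i$. By \eqref{mono}, the $Z^i$ converge in $\|\cdot\|_{7,\beta}$, and all are $c_1^{-1/2}X$-controlled for $\beta$. So is their limit $Z$, by Fatou's lemma and \eqref{l0}. Theorem~\ref{main} with $s=0$ allows us to pass to the limit in \eqref{sys}.
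\end{proof}

The norm of $Z$ degenerates at $t=0$, so we need one more estimate there.

\begin{lemma}\label{short}
We have $\|m\|_{L^\infty(0,1;L^2)}+\|\nabla\eta_t\|_{L^2((0,1)\times\Omega)}\lesssim X$.
\end{lemma}

\begin{proof}
Let $\mathsf e_i$ be the second norm for $Z^i$, so that $\mathsf e_0=0$. Suppose that $\mathsf e_i<\infty$, and consider $\cN(Z^i)$. The function $\kappa/\bar\rho=O_1(\nabla'\eta)[\eta_t]$ vanishes on $\partial\Omega$, and its symbols do not depend on $z_1$. Its gradient therefore has the same form as $G$.

Apply \eqref{prod} with $j=0$, without the exponential weight on the leading factor, and with $\eta_t$ or $\nabla\eta_t$ leading. It shows that $\divv G$, $L$ and $\cL(\kappa/\bar\rho)$ have norm at most $CX\mathsf e_i$ in $L^2(0,1;H^{-1})$. Since $|w|_2^2\lesssim X^2t^{-1/4}$ by \eqref{l0}, the contribution of $H$ to this norm is at most $CX^2$.

For $Z^{i+1}$, the function $v=m/\bar\rho\in L^2((0,1)\times\Omega)$ thus solves
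\[
\bar\rho v_t+\cL v=g-\cL(\kappa/\bar\rho)-\Lambda^*(M\Lambda\eta-f),\qquad\bar\rho v(0)=m_0,
\]
and the right side has norm at most $CX(1+\mathsf e_i)$ in $L^2(0,1;H^{-1})$. Solutions with $v\in L^2L^2$ and $\bar\rho v\in C([0,1];H^{-1})$ are unique, as one sees by testing with $\cL^{-1}(\bar\rho v)$. So $v$ is the usual energy solution. Since $\eta_t=v+\kappa/\bar\rho$, we obtain
\[
\|m\|_{L^\infty(0,1;L^2)}+\mathsf e_{i+1}\le CX(1+\mathsf e_i).
\]
The lemma follows by induction and lower semicontinuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{exist}]
Let $Z$ be given by Lemma~\ref{iter}, and let $\xi$ be given by Lemma~\ref{change}. For $t>0$ all these functions are smooth in $(t,z_2,z_3)$. By dominated convergence in $k$, $\xi$ is continuous on $[0,\infty)$ with values in $H^1_0$, and $\pi$ with values in $L^2$. By \eqref{l1} and \eqref{l2},
\begin{equation}\label{tanlip}
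\int_0^\infty\chi^{-3/4}\big(\|\nabla'U\|_{L^\infty}^2+\|(\cR^*)^{-1}\Phi\|_{L^\infty}^2+\|\pi\|_{L^\infty}^2\big)dt\lesssim X^2 .
\end{equation}

We first show that $\tilde J=J$. Equation \eqref{pi}, the definition of $\tilde J$ and \eqref{cons} give
\[
(\partial_t+U\cdot\nabla')\tilde h=\tilde h\Big(\frac{\pi+F}{\mu+\lambda}-\divv'U\Big).
\]
On the other hand, \eqref{kin} and \eqref{flux} give
\[
(\partial_t+U\cdot\nabla')h=N\cdot\partial_1U=\tilde h\Big(\frac{q^*+F}{\mu+\lambda}-\divv'U\Big).
\]
Neither identity needs a pointwise bound on $h$. By \eqref{qstar},
\[
|(\partial_t+U\cdot\nabla')(h-\tilde h)|\le C|h-\tilde h|.
\]
Now $h-\tilde h\in C([0,\infty);L^2)$ vanishes at $t=0$, and $\|\divv'U\|_{L^\infty}$ is locally integrable on $[0,\infty)$ by \eqref{tanlip}. Gr\"onwall's inequality gives $h=\tilde h$.

Consequently $\tilde J=J$ and $\pi=q^*=q$. The modification made in subsection~\ref{reform} has no effect, so \eqref{weak2} and \eqref{weak} hold for $t>0$. Moreover $\theta$ and $\nabla\xi^1$ are of the form $O_1(a)$. Hence \eqref{l1} shows that $\Psi$ is bi-Lipschitz and gives \eqref{R2}. The identity $\xi^1=\eta^1$ gives the analyticity of the magnetic surfaces.

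Define $(\rho,B)$ by \eqref{rep}, and let $u\circ\Psi=U$. By \eqref{key}, \eqref{prod} and \eqref{l1},
\[
\|U\|_{L^2}\lesssim\|m\|_{L^2},\qquad\|U\|_{H^1}\lesssim\|\nabla\eta_t\|_{L^2},\qquad\|\theta\|_{L^2}\lesssim\|\Lambda\eta\|_{L^2}.
\]
So \eqref{rates} gives \eqref{R3}. Together with Lemma~\ref{short}, this bounds the first two terms of \eqref{R1}. The matrix in front of $\partial_1U$ in \eqref{force} is uniformly invertible by \eqref{H1}. Thus \eqref{tanlip} bounds the last term of \eqref{R1}.

By \eqref{cons} and \eqref{weak}, equations \eqref{M1}--\eqref{M4} hold weakly for $t>0$. As $t\to0$ we have $\xi(t)\to\xi_0$ in $H^1$. Also $m(t)\rightharpoonup m_0$ in $L^2$, since $m$ is bounded in $L^2$ and continuous in $H^{-1}$. Therefore $\rho$, $\rho u$ and $B$ converge to their initial values in the sense of distributions. This completes the proof.
\end{proof}

\section{Uniqueness of weak solutions and proof of Theorem~\ref{unique}}\label{secunique}

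For part (i) we compare the solutions in Lagrangian coordinates, as Hoff \cite{Hoff06} and Danchin and Mucha \cite{DM} did for the Navier--Stokes equations. Because $\nu=0$, the magnetic field is a function of the deformation gradient, and it can be treated like the pressure.

\begin{proof}[\bf Proof of Theorem~\ref{unique}]
(i) Let $(\rho_*,u_*,B_*)$ be the other solution; we may assume $T<\infty$. By \eqref{R1}, both velocity gradients belong to $L^1(0,T;L^\infty)$. Since the velocities vanish on $\partial\Omega$, their flows $\mathsf X$ and $\mathsf X_*$ are bi-Lipschitz maps of $\Omega$, uniformly on $[0,T]$. Put $\mathsf F=\nabla\mathsf X$ and $v=u\circ\mathsf X$, and define $\mathsf F_*$, $v_*$ likewise.

As $\divv B=0$, equation \eqref{M3} is the continuity equation $B^i_t+\divv(B^iu)=B\cdot\nabla u^i$. Integrating it and \eqref{M1} along trajectories gives
\[
\rho\circ\mathsf X=\rho_0/\det\mathsf F,\qquad B\circ\mathsf X=\mathsf FB_0/\det\mathsf F .
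\]
The momentum equation becomes
\[
\rho_0v_t=\divv\big(\mathcal S(\mathsf F)\nabla v+\Sigma(x,\mathsf F)\big).
\]
Here $\mathcal S(\mathsf F)$ is the viscous form pulled back by $\mathsf X$, and
\[
\Sigma=\Big(\big(B\otimes B-(P(\rho)+\tfrac12|B|^2)I\big)\circ\mathsf X\Big)\operatorname{cof}\mathsf F .
\]
Both $\mathcal S$ and $\Sigma$ are Lipschitz in $\mathsf F$ on compact subsets of $\{\det\mathsf F>0\}$, uniformly in $x$. The same equation holds for $v_*$. Changing variables back shows that $\mathcal S(\mathsf F_*)$ is coercive on $H^1_0(\Omega)$.

The difference $\mathsf v=v-v_*\in L^2(0,T;H^1_0)$ has zero initial value and solves
\[
\rho_0\mathsf v_t-\divv(\mathcal S(\mathsf F_*)\nabla\mathsf v)=\divv\mathsf G,\qquad|\mathsf G|\le C_T(1+\|\nabla u\|_{L^\infty})|\mathsf F-\mathsf F_*|,
\]
where $C_T$ depends on the two solutions. We have
\[
\|(\mathsf F-\mathsf F_*)(t)\|_{L^2}^2\le t\int_0^t\|\nabla\mathsf v\|_{L^2}^2dt',
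\]
and $t\|\nabla u\|_{L^\infty}^2\in L^1(0,T)$ by \eqref{R1}. Hence $\mathsf G\in L^2((0,T)\times\Omega)$, and the energy identity is valid. For $\mathsf E(t)=\|\mathsf v(t)\|_{L^2}^2+\int_0^t\|\nabla\mathsf v\|_{L^2}^2$ it gives
\[
\mathsf E(t)\le C_T\int_0^tt'\big(1+\|\nabla u\|_{L^\infty}^2\big)\mathsf E(t')\,dt'.
\]
So $\mathsf E=0$. The flows coincide, and therefore so do the solutions.

(ii) Let $(Z,\beta)$ and $(Z_*,\beta_*)$ be given by Lemma~\ref{iter}. Then $\beta+\beta_*$ is admissible. By \eqref{mono}, both solutions are $C\varepsilon_0^{1/2}$-controlled for it. Theorem~\ref{main} gives
\[
\|Z-Z_*\|_0\le C\,\mathcal C(\xi_0-\xi_{*0},U_0-U_{*0})^{1/2}+C\varepsilon_0^{1/2}\|Z-Z_*\|_0,
\]
and the last term is absorbed if $\varepsilon_0$ is small. The estimate for $\Psi-\Psi_*=(\eta^1-\eta_*^1)e_1$ follows at once. By \eqref{key},
\[
(\rho,u,B)\circ\Psi-(\bar\rho,0,\bar B)=O_0(a)[w].
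\]
The difference of two such expressions is bounded in $L^2((0,\infty)\times\Omega)$ by $C\|Z-Z_*\|_0$, as in Step 1 of the proof of Theorem~\ref{main}(ii). This proves Theorem~\ref{unique}.
\end{proof}

\end{document}
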